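# A short proof of the sharp bounds for conditional centring and compact approximation in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shargorodsky and Sharia proved that $\|I-\mathbf E^{\mathcal G}\|_{L^p\to L^p}$ is at most Franchetti's constant $C_p$, and that $C_p$ is the optimal constant in the bounded compact approximation property of $L^p[0,1]$. We give short proofs from first principles, without assuming Franchetti's theorem. The upper bound is the integral of one scalar inequality. The lower bound comes from evaluating a compact operator on the functions $u(t)\chi(nt)$.

## 1. Introduction

Scalars may be real or complex. For $1<p<\infty$, let $q=p/(p-1)$ and

$$
C_p(\alpha)=\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)^{1/p}\big(\alpha^{q-1}+(1-\alpha)^{q-1}\big)^{1/q},
\qquad C_p=\max_{0\le\alpha\le1}C_p(\alpha).
$$

Since $C_p(0)=C_p(\tfrac12)=C_p(1)=1$, we have $C_p\ge1$, and the maximum is attained in $(0,1)$. Put $C_1=C_\infty=2$.

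We write $\mathbf E^{\mathcal G}$ for conditional expectation. On $[0,1]$, $\mathbf E$ denotes the operator sending $f$ to the constant $\int_0^1 f$.

For a Banach space $X$, let $M(X)$ be the infimum of the numbers $M$ with the following property: for every finite set $F\subset X$ and every $\varepsilon>0$, there is a compact operator $T$ with $\|I-T\|\le M$ and $\|x-Tx\|<\varepsilon$ for all $x\in F$.

**Theorem** (Shargorodsky and Sharia [7, Theorems 2.1, 3.4 and 3.2]).

**(A)** *Let $1\le p\le\infty$. For every probability space $(\Omega,\mathcal F,\mathbf P)$, every sub-$\sigma$-algebra $\mathcal G\subset\mathcal F$ and every $f\in L^p$,*

$$\|f-\mathbf E^{\mathcal G}f\|_p\le C_p\|f\|_p .$$

*The constant is sharp: $\|I-\mathbf E\|=C_p$ on $L^p[0,1]$.*

**(B)** *Let $1\le p<\infty$. For every compact operator $T$ on $L^p[0,1]$ and every scalar $\gamma$,*

$$\|I-T\|+\inf_{\|u\|_p=1}\|\gamma u-Tu\|_p\ \ge\ \|I-\gamma\mathbf E\| .$$

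**(C)** *$M(L^p[0,1])=C_p$ for $1\le p<\infty$.*

### Previous proofs

The identity $\|I-\mathbf E\|=C_p$ is due to Franchetti [1]. Lewicki and Skrzypek [3] recovered it from finite-dimensional results. The simplest proof I know is that of Móri [4]; see also Pinelis [5], who treats general moment functions. It represents a mean-zero law as a mixture of mean-zero two-point laws and then solves a two-point optimisation problem.

In [7], part (A) is deduced from this unconditional inequality. The authors approximate $\mathbf E^{\mathcal G}f$ by a countably valued function and apply the inequality on each level set. One can instead apply it to conditional distributions, as is done implicitly in [5].

The proof of (B) in [7] has three stages:

1. Approximate $T$ by a finite-rank operator, and then by one built on a finite partition.
2. Copy a test function onto each cell, using the isomorphism theorem for measure spaces.
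3. Perturb $u$ so that it vanishes almost nowhere, and conjugate $T$ by an isometry of $L^p$ taking $1$ to the perturbed function.

The sequel [8] extends (B) to narrow operators by reducing to the compact case.

### What is new

The statements are known. The contribution is the proofs.

* Part (A), including Franchetti's upper bound, follows by integrating the scalar inequality (3) below, which comes from Hölder's inequality for two terms. No mixture representation, optimisation, discretisation or conditional distribution is needed. A general $\mathcal G$ takes no more work than the trivial one.
* For part (B), one explicit sequence replaces all three stages above. The operator is neither approximated nor conjugated.

The underlying devices are classical. Bounding an expectation by a supporting line is standard in moment problems [2], and is dual to the two-point reduction of [4, 5]. Testing on oscillating functions is the usual way to show that compact operators are narrow; see [6]. I am not aware of an earlier proof of the Theorem along these lines.

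Sections 2 and 3 contain the whole proof. Section 4, which is not needed for the Theorem, recovers the remaining theorem of [7] and the main theorem of [8].

## 2. Proof of (A)

For $p=1$ and $p=\infty$, the inequality holds because $\mathbf E^{\mathcal G}$ is a contraction. Let $1<p<\infty$ and write $C=C_p$.

**A scalar inequality.** Let $a,b>0$. The definition of $C$, with $\alpha=a/(a+b)$, gives

$$
(a^{p-1}+b^{p-1})(a^{q-1}+b^{q-1})^{p-1}\le C^p(a+b)^p. \tag{1}
$$

Hölder's inequality gives, for all scalars $y,z$,

$$
|y-z|^p\le\Big(\frac{|y|^p}{a}+\frac{|z|^p}{b}\Big)(a^{q-1}+b^{q-1})^{p-1}. \tag{2}
$$

Take $y=1+a$ and $z=1-b$, so that $y-z=a+b$. Then (1) and (2) combine to give

$$
a^{p-1}+b^{p-1}\le C^p\Big(\frac{|1+a|^p}{a}+\frac{|1-b|^p}{b}\Big).
$$

In terms of $h(x)=C^p|1+x|^p-|x|^p$, this says that

$$
\frac{h(-b)}{-b}\le\frac{h(a)}{a}\qquad\text{for all }a,b>0 .
$$

Choose a real number $\lambda$ between the supremum of the left side and the infimum of the right side. Since also $h(0)\ge0$, we have $h(x)\ge\lambda x$ for every real $x$. That is,

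$$
|x|^p+\lambda x\le C^p|1+x|^p\qquad(x\in\mathbb R). \tag{3}
$$

**Integration.** Let $f\in L^p$ be real, and put

$$m=\mathbf E^{\mathcal G}f,\qquad g=f-m,\qquad w=|m|^{p-1}\operatorname{sgn}m .$$

Then, pointwise,

$$
|g|^p+\lambda\,wg\le C^p|f|^p .
$$

Where $m\ne0$, this is (3) at $x=g/m$, multiplied by $|m|^p$. Where $m=0$, it holds because $C\ge1$. The function $w$ is $\mathcal G$-measurable and belongs to $L^q$, while $\mathbf E^{\mathcal G}g=0$. Hence $\int wg\,d\mathbf P=0$, and integrating gives $\|g\|_p\le C\|f\|_p$.

For complex $f$, use the standard averaging argument. Apply the real case to $\operatorname{Re}(e^{i\theta}f)$, take $p$-th powers, and integrate in $\theta$. The result follows because $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|^p\,d\theta$ is a fixed positive multiple of $|z|^p$.

**Sharpness.** We use the known two-valued examples [4]. Let $0<\alpha<1$, $\beta=1-\alpha$ and $s=\alpha^{q-1}+\beta^{q-1}$, and put

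$$
\chi=\beta^{q-1}\mathbf 1_{[0,\alpha)}-\alpha^{q-1}\mathbf 1_{[\alpha,1]}. \tag{4}
$$

Then $\chi-\mathbf E\chi=s\,(\beta\mathbf 1_{[0,\alpha)}-\alpha\mathbf 1_{[\alpha,1]})$, so

$$
\|\chi\|_p^p=\alpha\beta s,\qquad
\|\chi-\mathbf E\chi\|_p^p=\alpha\beta s^p(\alpha^{p-1}+\beta^{p-1}).
$$

Thus $\|\chi-\mathbf E\chi\|_p=C_p(\alpha)\|\chi\|_p$, and we maximise over $\alpha$.

For $p=1$ use $\mathbf 1_{[0,\alpha)}$, and for $p=\infty$ use $\mathbf 1_{[0,\alpha)}-\mathbf 1_{[\alpha,1]}$. In both cases the ratio of norms tends to $2$ as $\alpha\to0$. ∎

## 3. Proof of (B) and (C)

We use Fejér's lemma: if $\varphi$ is bounded, measurable and $1$-periodic, and $v\in L^1[0,1]$, then

$$
\int_0^1v(t)\varphi(nt)\,dt\longrightarrow\int_0^1v\cdot\int_0^1\varphi\qquad(n\to\infty). \tag{5}
$$

Indeed, if $v$ is the indicator of an interval, the two sides differ by at most $2\|\varphi\|_\infty/n$. The general case follows because step functions are dense in $L^1$ and both sides are bounded by $\|\varphi\|_\infty\|v\|_1$.

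**Proof of (B).** Let $\|u\|_p=1$. Take $\chi\in L^\infty[0,1]$, extend it with period $1$, and put

$$
c=\int_0^1\chi,\qquad f_n(t)=u(t)\chi(nt).
$$

By (5) with $v=|u|^p$ and $\varphi=|\chi-z|^p$,

$$
\|f_n-zu\|_p\to\|\chi-z\|_p\qquad\text{for every scalar }z. \tag{6}
$$

By (5) with $\varphi=\chi$ and $v=u\psi$, where $\psi$ ranges over $L^q$ (over $L^\infty$ if $p=1$), we have $f_n\to cu$ weakly. Since $T$ is compact,

$$
\|Tf_n-cTu\|_p\to0. \tag{7}
$$

Now take norms in the identity

$$
f_n-\gamma cu=(I-T)f_n+(Tf_n-cTu)+c\,(Tu-\gamma u)
$$

and let $n\to\infty$. Use (6) with $z=\gamma c$ and with $z=0$, together with (7) and $|c|\le\|\chi\|_p$. This gives

$$
\|\chi-\gamma\mathbf E\chi\|_p\le\big(\|I-T\|+\|\gamma u-Tu\|_p\big)\,\|\chi\|_p. \tag{8}
$$

Bounded functions $\chi$ are dense in $L^p$, and $u$ was an arbitrary unit vector, so (B) follows. ∎

**Proof of (C).** Suppose $T$ is compact and $\|\mathbf 1-T\mathbf 1\|_p<\varepsilon$. Then (B) with $\gamma=1$ gives

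$$\|I-T\|\ge\|I-\mathbf E\|-\varepsilon=C_p-\varepsilon .$$

Hence $M(L^p[0,1])\ge C_p$.

Conversely, let $T_n$ be the conditional expectation that averages over the dyadic intervals of length $2^{-n}$. It has finite rank, and $\|I-T_n\|\le C_p$ by (A). Also $T_nf\to f$ in $L^p$ for continuous $f$, and hence for all $f\in L^p$, since $\|T_n\|=1$. Therefore $M(L^p[0,1])\le C_p$. ∎

## 4. Two complements

### 4.1. All intermediate constants occur

**Proposition 1** ([7, Theorem 2.3]). *For $1\le p\le\infty$, every number in $[1,C_p]$ is the norm of $I-\mathbf E^{\mathcal G}$ on $L^p[0,1]$ for some $\mathcal G$.*

*Proof.* We use essentially the $\sigma$-algebra of [7], with (2) replacing the optimisation carried out there. Let $0<\alpha<1$ and $\beta=1-\alpha$. Let $\mathcal G$ be generated by the map $\pi$ defined by $\pi(\alpha t)=\pi(\alpha+\beta t)=t$ for $0\le t<1$.

Describe $f$ by its two components $f_1(t)=f(\alpha t)$ and $f_2(t)=f(\alpha+\beta t)$. Then $\mathbf E^{\mathcal G}f=(\alpha f_1+\beta f_2)\circ\pi$, so $f-\mathbf E^{\mathcal G}f$ has components $\beta(f_1-f_2)$ and $-\alpha(f_1-f_2)$.

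For $1<p<\infty$, inequality (2) with $a=\beta$ and $b=\alpha$ gives

$$
\begin{aligned}
\|f-\mathbf E^{\mathcal G}f\|_p^p
&=\alpha\beta(\alpha^{p-1}+\beta^{p-1})\int_0^1|f_1-f_2|^p\\
&\le C_p(\alpha)^p\int_0^1\big(\alpha|f_1|^p+\beta|f_2|^p\big)
=C_p(\alpha)^p\|f\|_p^p .
\end{aligned}
$$

Equality holds for the function (4). So the norm is $C_p(\alpha)$, which takes every value in $[1,C_p]$ by continuity.

For $p=1$ and $p=\infty$, the same components and the triangle inequality give the bound $2\max(\alpha,\beta)$. For $p=1$ it is attained by the indicator of the shorter of the two intervals. For $p=\infty$ it is attained when $f_1=-f_2=1$. This covers $[1,2)$, and the trivial $\sigma$-algebra gives the value $2$. ∎

### 4.2. Narrow operators

A bounded operator $T$ on $L^p[0,1]$ is *narrow* if every set $A$ of positive measure can be split into sets $A_+,A_-$ of equal measure with $\|T(\mathbf 1_{A_+}-\mathbf 1_{A_-})\|_p$ arbitrarily small.

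**Proposition 2** ([8]). *Part (B) holds for every narrow operator $T$.*

*Proof.* Let $\chi$ be constant on the dyadic intervals of length $2^{-k}$, with mean $c$. We claim that for each set $A$ of positive measure there are functions $\varphi_A$, vanishing off $A$, such that:

* under normalised measure on $A$, the function $\varphi_A$ has the same distribution as $\chi$;
* $\|T(\varphi_A-c\mathbf 1_A)\|_p$ is arbitrarily small.

We use induction on $k$. For $k=0$, take $\varphi_A=c\mathbf 1_A$. For $k\ge1$, let $\chi_\pm$ be the two halves of $\chi$ rescaled to $[0,1]$, with means $c_\pm$. Split $A$ as in the definition of narrowness, apply the induction hypothesis to $\chi_\pm$ on $A_\pm$, and put $\varphi_A=\varphi_{A_+}+\varphi_{A_-}$. This has the required distribution, and

$$
\varphi_A-c\mathbf 1_A=\sum_\pm\big(\varphi_{A_\pm}-c_\pm\mathbf 1_{A_\pm}\big)+\frac{c_+-c_-}{2}\big(\mathbf 1_{A_+}-\mathbf 1_{A_-}\big).
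$$

The image of each term under $T$ can be made arbitrarily small, which proves the claim.

Now let $u=\sum_ju_j\mathbf 1_{A_j}$ be a simple function of norm one, with the $A_j$ disjoint and of positive measure. The functions $f=\sum_ju_j\varphi_{A_j}$ satisfy $\|f-zu\|_p=\|\chi-z\|_p$ for every scalar $z$, and $\|Tf-cTu\|_p$ can be made arbitrarily small. So there is a sequence satisfying (6) and (7), and (8) follows as before. By density, (8) holds for all $\chi\in L^p$ and all unit vectors $u$. ∎
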